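\documentclass[reqno,11pt]{article}
\usepackage{a4wide,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sfd}{{\sf d}}
\newcommand{\rme}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ggamma}{\boldsymbol\gamma}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\entv}{{\rm Ent}_{\mm}}
\newcommand{\PP}{\mathscr P_2(X)}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\wg}[1]{|D #1|_w}
\newcommand{\heatl}{{\sf h}}
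\newcommand{\heatw}{{\mathscr H}}
\newcommand{\sfS}{{\sf S}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Wloc}{W^{1,2}_{\rm loc}}

\title{A short proof of the equivalence of the formulations\\
of $RCD(K,\infty)$ for $\sigma$-finite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrosio, Gigli, Mondino and Rajala proved that, for metric measure spaces with
$\sigma$-finite measure, three conditions are equivalent: $CD(K,\infty)$ with an additive
heat flow, $CD(K,\infty)$ with a quadratic Cheeger energy, and existence of $EVI_K$ gradient
flows of the entropy. We give a short proof of this theorem in its full generality. The main
step, a first order inequality for the entropy, is obtained by minimizing the sum of a
weighted entropy and a squared transport distance. The argument does not use geodesics with
bounded densities, the metric Brenier theorem, weighted Cheeger energies, compactness of
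Kantorovich potentials or the pointwise parallelogram identity for weak gradients.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AGSb} Ambrosio, Gigli and Savar\'e singled out a Riemannian subclass of the
$CD(K,\infty)$ spaces of Lott-Villani \cite{LV} and Sturm \cite{Sturm}, and characterized it
in three ways. They assumed a finite reference measure and a strong form of $CD(K,\infty)$.
Ambrosio, Gigli, Mondino and Rajala removed both restrictions and obtained the following
result (the terminology is recalled in Sections~\ref{sec:prel} and \ref{sec:weak}).

\begin{theorem}\label{thm:main}
{\rm \cite[Theorem~6.1]{AGMR}} Let $(X,\sfd)$ be a complete and separable metric space, let
$\mm$ be a nonnegative Borel measure, finite on bounded sets, with $\supp\mm=X$, and let
$K\in\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $CD(K,\infty)$ holds and the $W_2$-gradient flow $\heatw_t$ of $\entv$ is additive.
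\item[(ii)] $CD(K,\infty)$ holds and the Cheeger energy $\Ch$ is a quadratic form on
$L^2(X,\mm)$.
\item[(iii)] $(X,\sfd)$ is a length space,
\begin{equation}\label{eq:growth}
\int_X\rme^{-c\,\sfd^2(x,x_0)}\,\d\mm(x)<\infty\qquad\text{for some $c>0$ and $x_0\in X$,}
\end{equation}
and an $EVI_K$ gradient flow of $\entv$ starts from every $\mu\in\PP$.
\end{enumerate}
\end{theorem}

Spaces with these properties are called $RCD(K,\infty)$ spaces. Our purpose is to give a
simpler proof of Theorem~\ref{thm:main}.

The hard implication is from (ii) to (iii). Let $\varphi$ be a Kantorovich potential from
$\mu=f\mm$ to $\sigma$. The derivative of $\frac12W_2^2(\cdot,\sigma)$ along the heat flow
at $\mu$ is formally $-\int D\varphi\cdot Df\,\d\mm$, so one has to show that
\begin{equation}\label{eq:intro1}
-\int_X D\varphi\cdot Df\,\d\mm\le\entv(\sigma)-\entv(\mu)-\frac K2W_2^2(\mu,\sigma)=:A(\mu).
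\end{equation}
In \cite{AGSb,AGMR} this is done by differentiating $\log f$ along a geodesic from $\mu$ to
$\sigma$. Since $f$ is only a Sobolev function, the geodesic is required to have bounded
densities. Such geodesics are built in \cite[Section~4]{AGMR} by an iterated minimization
extending Rajala's work \cite{Rajala}. They are combined there with the metric Brenier theorem
of \cite{AGSa}, and the decay and positivity assumptions on $f$ are then removed by two
successive approximations, which use weighted Cheeger energies and a $\Gamma$-convergence
argument for the potentials. The later treatments we know of, such as the survey
\cite[\S4.3.4]{Gigli23} and the local version in \cite{ANRV}, build on the same scheme.

We never differentiate a Sobolev function along a curve. The starting point is that, by
Kantorovich duality, for every $\eps>0$ the measure $\mu$ minimizes
\begin{equation}\label{eq:intro2}
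\nu\mapsto\eps\,\Ent_{g^2\mm}(\nu)+\frac12W_2^2(\nu,\sigma),\qquad
\text{where }g^2=f\rme^{\varphi/\eps}.
\end{equation}
Suppose for a moment that $\log g$ is Lipschitz. Comparing the minimizer with the points of
\emph{any} geodesic to $\sigma$ given by the $CD(K,\infty)$ condition yields at once
\begin{equation}\label{eq:intro3}
\frac12W_2^2(\mu,\sigma)-\eps A(\mu)\le 2\eps^2\int_X|D\log g|^2\,\d\mu
=\frac12\int_X|D(\varphi+\eps\log f)|^2\,\d\mu,
\end{equation}
and \eqref{eq:intro1} is the first order term in $\eps$. For a general $g$ we approximate the
\emph{weight} by Lipschitz functions, as in the definition of $\Ch$, and let the minimizer
move with it. The densities of the minimizers with respect to the weights are uniformly
bounded, because moving mass into a ball containing $\supp\sigma$ has bounded cost. This bound
is enough to pass to the limit in \eqref{eq:intro3}. As a byproduct we obtain
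\eqref{eq:intro1}, with a one-sided meaning of $D\varphi\cdot Df$, in all $CD(K,\infty)$ spaces
and with no need to select a special potential (Theorem~\ref{thm:entropy}; compare
\cite[Theorem~6.5]{AGMR}).

Several ideas come from earlier work. Problem \eqref{eq:intro2} is one step of the
Jordan-Kinderlehrer-Otto scheme \cite{JKO}, and \eqref{eq:intro3} is a variant of the slope
estimate for such steps, \cite[Lemma~3.1.3]{AGS08}. Convexity of the entropy was used in
\cite{AGSa}, following \cite{Gigli10}, to extend a bound on its slope from Lipschitz to Sobolev
densities. The reduction to \eqref{eq:intro1} by duality and the expansion of
$|D(\varphi+\eps\log f)|^2$ are from \cite{AGSb}. What is new, to our knowledge, is the use of
\eqref{eq:intro2} with a varying weight in place of geodesics with bounded densities. For the
two easier implications \cite{AGMR} refers to \cite{AGSb}. We include proofs in the
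$\sigma$-finite setting, adapted from \cite{AGSb} and from Daneri-Savar\'e \cite{DS}.

Besides textbook facts, we quote three groups of results, all of which are also taken as known
in \cite{AGMR}: Sturm's growth and length properties of $CD(K,\infty)$ spaces, the general
properties of $EVI_K$ flows (Proposition~\ref{prop:evi}), and the calculus rules and the
identification of the two heat flows from \cite{AGSa} (Proposition~\ref{prop:calculus} and
Theorem~\ref{thm:heat}). None of them involves the assumption that $\Ch$ is quadratic.

Sections~\ref{sec:prel} and \ref{sec:weak} contain this background and two elementary lemmas.
Section~\ref{sec:pen} is the core of the paper and proves \eqref{eq:intro3}. In
Section~\ref{sec:equiv} we deduce \eqref{eq:intro1} and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

Here we fix the notation and recall standard facts on entropy, optimal transport and gradient
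flows; general references are \cite{AG,AGS08,Villani}. Throughout, $(X,\sfd,\mm)$ is as in the
first sentence of Theorem~\ref{thm:main}, and $(\PP,W_2)$ is the complete metric space of Borel
probability measures with finite second moment, with the quadratic transport distance.

The relative entropy is $\Ent_\nn(\mu):=\int\rho\log\rho\,\d\nn$ if $\mu=\rho\nn$ and
$(\rho\log\rho)^+\in L^1(X,\nn)$, and $+\infty$ otherwise. We put
$D(\entv):=\{\mu\in\PP:\entv(\mu)<\infty\}$. The $CD(K,\infty)$ condition requires that any
$\mu_0,\mu_1\in D(\entv)$ be joined by a constant speed geodesic $(\mu_s)$ in $\PP$ with
\begin{equation}\label{eq:CD}
\entv(\mu_s)\le(1-s)\entv(\mu_0)+s\,\entv(\mu_1)-\frac K2s(1-s)W_2^2(\mu_0,\mu_1)
\qquad\forall s\in[0,1].
\end{equation}
It implies that $X$ is a length space and that \eqref{eq:growth} holds
\cite[Remark~4.6(iii), Theorem~4.24]{Sturm}. Hence \emph{we assume \eqref{eq:growth} from now
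on}, we fix $c$ and $x_0$ accordingly, and we set $V:=\sfd(\cdot,x_0)$.

If $\nn$ is finite, $\Ent_\nn$ is convex and bounded below on probability measures, and its
sublevels are weakly compact. If $\nn$ is a probability, Pinsker's inequality
$\|\mu-\nn\|_{TV}^2\le2\,\Ent_\nn(\mu)$ holds. Choosing $z$ so that
$\tilde\mm:=z^{-1}\rme^{-cV^2}\mm$ is a probability, we have
\begin{equation}\label{eq:change}
\entv(\mu)=\Ent_{\tilde\mm}(\mu)-c\int_XV^2\,\d\mu-\log z\qquad\forall\mu\in\PP .
\end{equation}
So $\entv$ is convex and $W_2$-lower semicontinuous, and $\log f\in L^1(X,f\mm)$ whenever
$f\mm\in D(\entv)$.

\subsection{Metric structure}

The slope of $u:X\to\R$ is $|Du|(x):=\limsup_{y\to x}|u(y)-u(x)|/\sfd(x,y)$, set to $0$ at
isolated points. We denote by $\LL$ the vector space of functions $u$ such that, for some $C$,
\begin{equation}\label{eq:L}
|u(x)-u(y)|\le C\bigl(1+V(x)+V(y)\bigr)\sfd(x,y)\qquad\forall x,y\in X.
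\end{equation}
It contains $V^2$ and all Lipschitz functions. If $u\in\LL$, then $|u|\le C'(1+V^2)$ and
$|Du|\le C'(1+V)$. We use the cut-off functions $\chi_n:=\min\{1,(2-V/n)^+\}$; they equal $1$
on $\{V\le n\}$ and satisfy $|D\chi_n|\le n^{-1}\mathbf 1_{\{n\le V\le2n\}}$.

\subsection{Optimal transport}

The function $W_2^2$ is jointly convex and weakly lower semicontinuous. Convergence in $\PP$
amounts to weak convergence together with convergence of the integrals of $V^2$, or equivalently
to convergence of the integrals of all continuous functions with quadratic growth. Every
constant speed geodesic $(\mu_s)_{s\in[0,1]}$ in $\PP$ has a lifting \cite{Lisini}, that is, a
probability measure $\ppi$ on constant speed geodesics $\gamma:[0,1]\to X$ under which
$\gamma_s$ has law $\mu_s$, with $\int\sfd^2(\gamma_0,\gamma_1)\,\d\ppi=W_2^2(\mu_0,\mu_1)$.

\begin{remark}[Truncation]\label{rem:trunc}
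Let $\eta=f\mm\in D(\entv)$, $0\le a_n\le1$ and $z_n:=\int a_n\,\d\eta\to1$. By dominated
convergence, $\eta_n:=z_n^{-1}a_n\eta$ converges to $\eta$ in $\PP$ and
\[
\entv(\eta_n)=\frac1{z_n}\int_X(a_n\log a_n+a_n\log f)\,\d\eta-\log z_n\to\entv(\eta).
\]
\end{remark}

Let $\mu,\sigma\in\PP$, with $\supp\sigma$ bounded. By Kantorovich duality
\cite[Theorem~5.10]{Villani} there is a $\sigma$-integrable Borel function
$\psi:\supp\sigma\to\R\cup\{-\infty\}$ such that
\begin{equation}\label{eq:pot}
\varphi(x):=\inf_{y\in\supp\sigma}\Bigl\{\frac12\sfd^2(x,y)-\psi(y)\Bigr\}
\quad\text{satisfies}\quad
\int_X\varphi\,\d\mu+\int_X\psi\,\d\sigma=\frac12W_2^2(\mu,\sigma).
\end{equation}
We call any such $\varphi$ a \emph{Kantorovich potential} relative to $(\mu,\sigma)$. Since
$\varphi$ is finite at some point, $\psi$ is bounded above, and so \emph{$\varphi$ is bounded
below}. Moreover $\varphi\in\LL$, because the functions $\frac12\sfd^2(\cdot,y)$,
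$y\in\supp\sigma$, satisfy \eqref{eq:L} with a common constant. Integrating
$\varphi(x)+\psi(y)\le\frac12\sfd^2(x,y)$ against transport plans, we see that equality holds
almost everywhere for each optimal plan from $\mu$ to $\sigma$, and that
\begin{equation}\label{eq:dual}
\mu\quad\text{minimizes}\quad
\Phi(\nu):=\frac12W_2^2(\nu,\sigma)-\int_X\varphi\,\d\nu\quad\text{in }\PP .
\end{equation}

\subsection{Gradient flows}

A locally absolutely continuous curve $(\mu_t)_{t\ge0}\subset D(\entv)$ is a
\emph{$W_2$-gradient flow} of $\entv$ if
\[
\entv(\mu_0)=\entv(\mu_t)+\frac12\int_0^t\bigl(|\dot\mu_r|^2+|D^-\entv|^2(\mu_r)\bigr)\,\d r
\qquad\forall t\ge0,
\]
where $|\dot\mu_r|$ is the metric speed and $|D^-\entv|$ the descending slope. A locally
absolutely continuous curve $(\mu_t)_{t>0}\subset D(\entv)$ is an \emph{$EVI_K$ gradient flow}
if, for every $\sigma\in D(\entv)$,
\begin{equation}\label{eq:EVI}
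\frac{\d}{\d t}\frac12W_2^2(\mu_t,\sigma)+\frac K2W_2^2(\mu_t,\sigma)
\le\entv(\sigma)-\entv(\mu_t)
\end{equation}
for a.e.\ $t>0$. It starts from $\mu_0\in\PP$ if $\mu_t\to\mu_0$ as $t\downarrow0$. The next
facts hold for any lower semicontinuous functional on a complete metric space, see \cite{DS},
\cite[Section~3]{MS} and \cite[Proposition~2.22]{AGSb}.

\begin{proposition}[General properties of $EVI_K$ flows]\label{prop:evi}
\mbox{}
\begin{itemize}
\item[(a)] A continuous curve $(\mu_t)_{t>0}\subset D(\entv)$ is an $EVI_K$ gradient flow if
and only if \eqref{eq:EVI} holds for all $\sigma\in D(\entv)$ and all $t>0$, with the upper
right derivative in place of $\d/\d t$.
\item[(b)] An $EVI_K$ gradient flow is determined by its starting point, and the set of
starting points of such flows is closed.
\item[(c)] An $EVI_K$ gradient flow starting from $\mu_0$ satisfies, with
${\rm I}_K(t):=\int_0^t\rme^{Kr}\,\d r$,
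\begin{equation}\label{eq:EVIint}
\frac{\rme^{Kt}}2W_2^2(\mu_t,\sigma)-\frac12W_2^2(\mu_0,\sigma)
\le{\rm I}_K(t)\bigl(\entv(\sigma)-\entv(\mu_t)\bigr)
\end{equation}
for all $t>0$ and $\sigma\in D(\entv)$. If $\mu_0\in D(\entv)$, it is also a $W_2$-gradient
flow.
\end{itemize}
\end{proposition}

\section{Weak gradients and the heat flow}\label{sec:weak}

This section recalls what we need from \cite{AGSa} and draws two simple consequences of the
calculus rules. The Cheeger energy of $u\in L^2(X,\mm)$ is
\[
\Ch(u):=\frac12\inf\Bigl\{\liminf_{n\to\infty}\int_X|D\ell_n|^2\,\d\mm:\
\ell_n\text{ Lipschitz},\ \ell_n\to u\text{ in }L^2(X,\mm)\Bigr\}.
\]
(By \cite[Theorem~6.2]{AGSa} this agrees with the definition through test plans used in
\cite{AGMR}.) It is convex, $2$-homogeneous and lower semicontinuous. On
$W^{1,2}:=\{\Ch<\infty\}$ it has the form $\Ch(u)=\frac12\int\wg u^2\,\d\mm$, where $\wg u$ is
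the minimal weak gradient. Let $\Wloc$ consist of the functions that agree on each bounded set
with an element of $W^{1,2}$. Weak gradients extend to $\Wloc$ by locality, and elements of
$\Wloc$ with bounded support lie in $W^{1,2}$. Relations involving weak gradients are meant
$\mm$-a.e.

\begin{proposition}[Calculus rules]\label{prop:calculus}
{\rm \cite[\S4.1]{AGSa}} Let $u,v\in\Wloc$.
\begin{itemize}
\item[(a)] If $u\in W^{1,2}$, there are Lipschitz functions $\ell_n$ with $\ell_n\to u$ and
$|D\ell_n|\to\wg u$ in $L^2(X,\mm)$.
\item[(b)] $\wg{(au+bv)}\le|a|\wg u+|b|\wg v$ for $a,b\in\R$, and $\wg u=\wg v$ on $\{u=v\}$
(locality).
\item[(c)] If $\ell$ is Lipschitz on bounded sets, then $\ell,\,\ell u\in\Wloc$,
$\wg\ell\le|D\ell|$ and $\wg{(\ell u)}\le|\ell|\wg u+|u||D\ell|$.
\item[(d)] If $\theta:\R\to\R$ is Lipschitz and piecewise $C^1$, then $\theta(u)\in\Wloc$ and
$\wg{\theta(u)}\le|\theta'(u)|\wg u$, with equality if $\theta$ is nondecreasing.
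\end{itemize}
\end{proposition}

As in \cite{AGSb,Gigli15}, for $u,v\in\Wloc$ we set
\[
G_\eps(u,v):=\frac{\wg{(u+\eps v)}^2-\wg u^2}{2\eps},\qquad
G(u,v):=\lim_{\eps\downarrow0}G_\eps(u,v).
\]
Here $\eps$ runs over the positive rationals. The limit exists $\mm$-a.e.\ because, by (b),
$G_\eps$ is a difference quotient of a convex function of $\eps$. Again by (b),
$G(u,v)=G(\tilde u,\tilde v)$ on $\{u=\tilde u,\ v=\tilde v\}$, and
\begin{equation}\label{eq:Gbound}
|G_\eps(u,v)|\le\wg u\wg v+\frac\eps2\wg v^2,\qquad
|G(u,v)-G(u,\tilde v)|\le\wg u\wg{(v-\tilde v)}.
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
If $\theta$ is Lipschitz, piecewise $C^1$ and nondecreasing, then
$G(u,\theta(v))=\theta'(v)G(u,v)$.
\end{lemma}
\begin{proof}
For rational $\lambda\ge0$ the definition gives $G(u,\lambda v)=\lambda G(u,v)$. So
\eqref{eq:Gbound} and Proposition~\ref{prop:calculus}(d) give
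$|G(u,\theta(v))-\lambda G(u,v)|\le|\theta'(v)-\lambda|\wg u\wg v$. At $\mm$-a.e.\ $x$ this
holds for all such $\lambda$, and we let $\lambda\to\theta'(v(x))$.
\end{proof}

The next bound is well known; we note that it follows from locality.

\begin{lemma}[Weak gradient of potentials]\label{lem:pot}
Let $\mu,\sigma\in\PP$ with $\mu\ll\mm$ and $\supp\sigma$ bounded. Every Kantorovich potential
$\varphi$ relative to $(\mu,\sigma)$ satisfies $\int\wg\varphi^2\,\d\mu\le W_2^2(\mu,\sigma)$.
\end{lemma}
\begin{proof}
Let $\ggamma$ be an optimal plan. Given a Borel set $P\subset\supp\sigma$ with $\sigma(P)>0$,
define $\varphi_P\in\LL$ by restricting the infimum in \eqref{eq:pot} to $P$. Then
$|D\varphi_P|(x)\le\sup_{y\in P}\sfd(x,y)$. For $\ggamma$-a.e.\ $(x,y)\in X\times P$ we have
$\varphi(x)\le\varphi_P(x)\le\frac12\sfd^2(x,y)-\psi(y)=\varphi(x)$, and hence, by locality and
$\mu\ll\mm$,
\[
\wg\varphi(x)=\wg{\varphi_P}(x)\le\sfd(x,y)+\diam P .
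\]
Splitting $\supp\sigma$ into countably many sets of arbitrarily small diameter, we get
$\wg\varphi(x)\le\sfd(x,y)$ for $\ggamma$-a.e.\ $(x,y)$.
\end{proof}

Let $\heatl_t$ be the gradient flow of $\Ch$ in $L^2(X,\mm)$, a continuous semigroup of
contractions \cite{Brezis}. If $\Ch$ is quadratic, then $\heatl_t$ is the linear semigroup of
the closed symmetric bilinear form $\mathcal E$ with $\mathcal E(u,u)=2\Ch(u)$. In that case
$\int G_\eps(u,v)\,\d\mm=\mathcal E(u,v)+\eps\Ch(v)$, so the generator $\Delta$ of $\heatl_t$
satisfies
\begin{equation}\label{eq:parts}
\int_Xu\,\Delta v\,\d\mm=-\mathcal E(u,v)=-\int_XG(u,v)\,\d\mm
\qquad\forall u\in W^{1,2},\ v\in D(\Delta).
\end{equation}

\begin{theorem}[Identification of the heat flows]\label{thm:heat}
{\rm \cite[Theorems~4.20, 8.5 and 9.3]{AGSa}} In a $CD(K,\infty)$ space, a unique
$W_2$-gradient flow $\heatw_t\mu$ of $\entv$ starts from each $\mu\in D(\entv)$. If
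$\mu=f\mm\in\PP$ with $f$ bounded, then $\heatw_t\mu=(\heatl_tf)\mm$ and
$\heatl_tf\le\|f\|_\infty$ for all $t\ge0$, and $\sqrt{\heatl_tf}\in W^{1,2}$ for a.e.\ $t>0$.
\end{theorem}

We call a probability density $f$ \emph{regular} if it is bounded, $f\mm\in\PP$ and
$\sqrt f\in W^{1,2}$. Then $f\mm\in D(\entv)$, $\wg f=2\sqrt f\,\wg{\sqrt f}$ and, by the
Cauchy-Schwarz inequality,
\begin{equation}\label{eq:tail}
(1+V)\bigl(f+\wg f\bigr)\in L^1(X,\mm).
\end{equation}

\section{A penalized transport problem}\label{sec:pen}

In this section $(X,\sfd,\mm)$ is any $CD(K,\infty)$ space. We fix $\eps>0$ and
$\sigma\in D(\entv)$ with bounded support, and write
\begin{equation}\label{eq:wA}
w(\nu):=\frac12W_2^2(\nu,\sigma),\qquad A(\nu):=\entv(\sigma)-\entv(\nu)-Kw(\nu).
\end{equation}
The goal is the following precise form of \eqref{eq:intro3}.

\begin{theorem}\label{thm:pen}
Let $\mu=f\mm$, with $f$ regular and of bounded support, let $\varphi$ be a Kantorovich
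potential relative to $(\mu,\sigma)$, and let $g:=\sqrt f\,\rme^{\varphi/(2\eps)}\in W^{1,2}$.
Then
\begin{equation}\label{eq:pen}
w(\mu)-\eps A(\mu)\le2\eps^2\int_X\wg g^2\,\rme^{-\varphi/\eps}\,\d\mm .
\end{equation}
\end{theorem}

In \S\ref{ss:lip} we prove the analogous inequality for the minimizer of \eqref{eq:intro2} when
the weight is positive and Lipschitz. In \S\ref{ss:sob} we pass to the limit.

\subsection{Minimizers for Lipschitz weights}\label{ss:lip}

\begin{lemma}\label{lem:min}
Let $g=\ell+\delta\rme^{-cV^2}$, where $\delta>0$ and $\ell\ge0$ is Lipschitz with bounded
support, and let $\nn:=g^2\mm$. Let $B$ be a ball of radius $R$ containing $\supp\sigma$. Then
$J:=\eps\,\Ent_\nn+w$ has a minimizer $\nu=\rho\nn$ in $\PP$, and
\begin{gather}
\rho\le\frac{\rme^{2R^2/\eps}}{\nn(B)}\qquad\text{$\mm$-a.e.\ in $X$,}\label{eq:bound}\\
w(\nu)-\eps A(\nu)\le2\eps^2\int_X|Dg|^2\rho\,\d\mm .\label{eq:penlip}
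\end{gather}
\end{lemma}
\begin{proof}
The measure $\nn$ is finite. Also $\log g\in\LL$, since it differs from $\log\delta-cV^2$ by
the Lipschitz function $\log(1+\delta^{-1}\ell\,\rme^{cV^2})$. Thus
\begin{equation}\label{eq:tilt}
\Ent_\nn(\eta)=\entv(\eta)-2\int_X\log g\,\d\eta\qquad\forall\eta\in\PP,
\end{equation}
and $J$ is finite exactly on $D(\entv)$. A minimizer $\nu=\rho\nn$ exists because $\Ent_\nn$
has weakly compact sublevels and $w\ge0$ is weakly lower semicontinuous (with $w=\infty$
outside $\PP$).

\smallskip\noindent
{\bf Proof of \eqref{eq:bound}.} Let $L:=1/\nn(B)$. Since $\nu(B)\le1$, the set
$F:=B\cap\{\rho\le L\}$ has positive measure. Suppose that $E:=\{\rho>M\}$ has positive measure
for some $M>L$. Let $\alpha,\beta$ be the normalized restrictions of $\nn$ to $E,F$
respectively. For small $t>0$ we have $\eta_t:=\nu+t(\beta-\alpha)\in\PP$.

In an optimal plan from $\nu$ to $\sigma$, take a part with first marginal $t\alpha$ and replace
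it by the product of $\beta$ with its second marginal. The new part has mass $t$ and is
concentrated on $B\times B$, so $w(\eta_t)\le w(\nu)+2R^2t$. The inequality
$b\log b-a\log a\le(b-a)(1+\log b)$ gives
\[
\Ent_\nn(\eta_t)-\Ent_\nn(\nu)\le
t\log\Bigl(L+\frac t{\nn(F)}\Bigr)-t\log\Bigl(M-\frac t{\nn(E)}\Bigr).
\]
Since $J(\eta_t)\ge J(\nu)$, dividing by $t$ and letting $t\downarrow0$ we find
$\eps\log(M/L)\le2R^2$. This proves \eqref{eq:bound}.

\smallskip\noindent
{\bf Proof of \eqref{eq:penlip}.} Let $(\nu_s)$ be a geodesic from $\nu$ to $\sigma$ satisfying
\eqref{eq:CD}, and let $\ppi$ be a lifting. From \eqref{eq:tilt} and $w(\nu_s)=(1-s)^2w(\nu)$
we get
\[
0\le\frac{J(\nu_s)-J(\nu)}s\le\eps\bigl(A(\nu)+Ks\,w(\nu)\bigr)-(2-s)w(\nu)
+2\eps\int\frac{\log g(\gamma_0)-\log g(\gamma_s)}s\,\d\ppi(\gamma).
\]
By \eqref{eq:L}, the last integrand is bounded in absolute value by the $\ppi$-integrable
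function $C(1+V^2(\gamma_0)+V^2(\gamma_1))$. Letting $s\downarrow0$, Fatou's lemma and Young's
inequality yield
\[
2w(\nu)-\eps A(\nu)\le2\eps\int\frac{|Dg|}g(\gamma_0)\,\sfd(\gamma_0,\gamma_1)\,\d\ppi(\gamma)
\le2\eps^2\int_X\frac{|Dg|^2}{g^2}\,\d\nu+w(\nu),
\]
which is \eqref{eq:penlip}.
\end{proof}

\subsection{Passage to Sobolev weights}\label{ss:sob}

\begin{proof}[Proof of Theorem~\ref{thm:pen}]
Let $B=B_R(x_0)$ contain the supports of $\mu$ and $\sigma$, and fix an integer $k>R$. Take
Lipschitz functions $\ell_n$ approximating $g$ as in Proposition~\ref{prop:calculus}(a), and set
\[
g_n:=\chi_k\ell_n^++\frac1n\rme^{-cV^2},\qquad
H_n:=|D\ell_n|+|\ell_n||D\chi_k|+\frac{2c}nV\rme^{-cV^2}\ge|Dg_n| .
\]
Since $\chi_kg=g$ and $g|D\chi_k|=0$, \eqref{eq:growth} gives
\begin{equation}\label{eq:approx}
(1+V^2)g_n^2\to(1+V^2)g^2\quad\text{and}\quad H_n^2\to\wg g^2\qquad\text{in }L^1(X,\mm).
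\end{equation}
Let $J_n$ and $\nu_n=\rho_ng_n^2\mm$ be the functional and the minimizer given by
Lemma~\ref{lem:min} for $g_n$. As $\int_Bg_n^2\,\d\mm\to\int g^2\,\d\mm>0$, \eqref{eq:bound}
shows that the functions $\rho_n$ are uniformly bounded.

We now identify their limit. The function $\rho:=\rme^{-\varphi/\eps}$ is bounded, because
$\varphi$ is bounded below, and $\rho g^2=f$. By \eqref{eq:approx},
$z_n:=\int\rho g_n^2\,\d\mm\to1$, and $\mu_n:=z_n^{-1}\rho g_n^2\mm$ converges to $\mu$ in
total variation and in $\PP$. With $\Phi$ as in \eqref{eq:dual}, a change of reference measure
gives
\[
J_n=\eps\,\Ent_{\mu_n}+\Phi-\eps\log z_n\qquad\text{on }\PP .
\]
Therefore $J_n(\nu_n)\le J_n(\mu_n)$ and \eqref{eq:dual} imply
\[
\eps\,\Ent_{\mu_n}(\nu_n)\le\Phi(\mu_n)-\Phi(\nu_n)\le\Phi(\mu_n)-\Phi(\mu)\to0 .
\]
By Pinsker's inequality $\rho_ng_n^2\to\rho g^2$ in $L^1(X,\mm)$. Along a subsequence this
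convergence and $g_n^2\to g^2$ both hold $\mm$-a.e., so that $\rho_n\to\rho$ $\mm$-a.e.\ on
$\{g>0\}$.

Both limits in \eqref{eq:approx} vanish $\mm$-a.e.\ on $\{g=0\}$, the second by locality. The
uniform bound on $\rho_n$ and dominated convergence then give
\[
(1+V^2)g_n^2\rho_n\to(1+V^2)f\quad\text{and}\quad H_n^2\rho_n\to\wg g^2\rho
\qquad\text{in }L^1(X,\mm).
\]
In particular $\nu_n\to\mu$ in $\PP$. The functional
$w-\eps A=(1+\eps K)w+\eps\,\entv-\eps\,\entv(\sigma)$ is $W_2$-lower semicontinuous, so
\eqref{eq:penlip} yields
\[
w(\mu)-\eps A(\mu)\le\liminf_{n\to\infty}2\eps^2\int_XH_n^2\rho_n\,\d\mm
=2\eps^2\int_X\wg g^2\rho\,\d\mm .\qedhere
\]
\end{proof}

\section{Equivalence of the three formulations}\label{sec:equiv}

We first compute the derivative of the squared distance along a dense family of heat flows,
then bound it by means of Theorem~\ref{thm:pen}, and finally prove Theorem~\ref{thm:main}.

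\subsection{Derivative of the squared distance along the heat flow}

An average in time makes the flow differentiable against all potentials at once.

\begin{proposition}\label{prop:der}
Assume that $CD(K,\infty)$ holds and that $\Ch$ is quadratic. Let $u\mm\in\PP$ with $u$ bounded,
let $\tau>0$, and set
\begin{equation}\label{eq:avg}
f_t:=\frac1\tau\int_t^{t+\tau}\heatl_ru\,\d r,\qquad\mu_t:=f_t\mm\qquad(t\ge0).
\end{equation}
Then $\mu_t=\heatw_t\mu_0$. If $\sigma\in\PP$ has bounded support, then for a.e.\ $t>0$ the
density $f_t$ is regular and every Kantorovich potential $\varphi$ relative to $(\mu_t,\sigma)$
satisfies
\[
\frac\d{\d t}\frac12W_2^2(\mu_t,\sigma)=-\int_XG(\varphi,f_t)\,\d\mm .
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:heat}, $r\mapsto(\heatl_ru)\mm$ is continuous in $\PP$ and has uniformly
bounded densities. Hence $f_0$ is bounded and $\mu_0\in\PP$. As $\heatl_t$ is a linear
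semigroup, $f_t=\heatl_tf_0\in D(\Delta)$ and
$\Delta f_t=(\heatl_{t+\tau}u-\heatl_tu)/\tau$. Theorem~\ref{thm:heat}, now applied to $f_0$,
shows that $\mu_t=\heatw_t\mu_0$. It also shows that for a.e.\ $t>0$ the density $f_t$ is
regular and $r\mapsto W_2^2(\mu_r,\sigma)$ is differentiable at $t$.

Fix such a $t$ and a potential $\varphi$. Since $r\mapsto\int\varphi\,\heatl_ru\,\d\mm$ is
continuous, \eqref{eq:avg} shows that $r\mapsto\int\varphi\,\d\mu_r$ is $C^1$, with derivative
$\int\varphi\,\Delta f_r\,\d\mm$. By \eqref{eq:dual}, $r\mapsto\Phi(\mu_r)$ has a minimum at
$r=t$. Using \eqref{eq:parts}, we obtain
\[
\frac\d{\d t}\frac12W_2^2(\mu_t,\sigma)=\int_X\varphi\,\Delta f_t\,\d\mm
=\lim_{n\to\infty}\int_X\chi_n\varphi\,\Delta f_t\,\d\mm
=-\lim_{n\to\infty}\int_XG(\chi_n\varphi,f_t)\,\d\mm .
\]
The last integrand equals $G(\varphi,f_t)$ on $\{V\le n\}$. Moreover
$\wg{(\chi_n\varphi)}\le|D\varphi|+|\varphi||D\chi_n|\le C(1+V)$ with $C$ independent of $n$.
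We conclude by \eqref{eq:Gbound}, \eqref{eq:tail} and dominated convergence.
\end{proof}

\subsection{The entropy inequality}

In the next statement $\Ch$ need not be quadratic.

\begin{theorem}\label{thm:entropy}
Let $(X,\sfd,\mm)$ be a $CD(K,\infty)$ space, let $\mu=f\mm$ with $f$ regular, and let
$\sigma\in D(\entv)$ have bounded support. Every Kantorovich potential $\varphi$ relative to
$(\mu,\sigma)$ satisfies
\begin{equation}\label{eq:entropy}
-\int_XG(\varphi,f)\,\d\mm\le\entv(\sigma)-\entv(\mu)-\frac K2W_2^2(\mu,\sigma).
\end{equation}
\end{theorem}
\begin{proof}
{\bf The case of bounded support.} Suppose that $\supp\mu$ is bounded. For rational $\eps>0$
put $g_\eps:=\sqrt f\,\rme^{\varphi/(2\eps)}$ and define $r_\eps$ by
\[
2\eps^2\wg{g_\eps}^2\,\rme^{-\varphi/\eps}=\frac12f\wg\varphi^2+\eps\,r_\eps .
\]
In the notation \eqref{eq:wA}, Theorem~\ref{thm:pen} and Lemma~\ref{lem:pot} give
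$w(\mu)-\eps A(\mu)\le w(\mu)+\eps\int r_\eps\,\d\mm$, that is,
\begin{equation}\label{eq:reps}
-\int_Xr_\eps\,\d\mm\le A(\mu).
\end{equation}
On $\{f=0\}$ we have $r_\eps=0=G(\varphi,f)$ by locality. For $\delta>0$ let
$\theta_\delta(z):=\log\max\{z,\delta\}$. The function $v:=\varphi+\eps\theta_\delta(f)\in\Wloc$
is bounded on bounded sets, and $g_\eps=\rme^{v/(2\eps)}$ on $\{f>\delta\}$. On this set,
locality and the chain rule give $4\eps^2\wg{g_\eps}^2\rme^{-\varphi/\eps}=f\wg v^2$, so
\[
r_\eps=f\,G_\eps\bigl(\varphi,\theta_\delta(f)\bigr)\qquad\text{on }\{f>\delta\}.
\]
As $\delta$ is arbitrary, Lemma~\ref{lem:chain} and \eqref{eq:Gbound} show that, $\mm$-a.e.\
in $X$,
\[
\lim_{\eps\downarrow0}r_\eps=G(\varphi,f),\qquad
|r_\eps|\le\wg\varphi\wg f+2\eps\wg{\sqrt f}^2 .
\]
Hence \eqref{eq:entropy} follows from \eqref{eq:reps} by dominated convergence.

\smallskip\noindent
{\bf The general case.} We truncate an optimal plan $\ggamma$ from $\mu$ to $\sigma$, which
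leaves the potential unchanged. Let $z_n:=\int\chi_n^2\,\d\mu\to1$, and let $\mu_n=f_n\mm$ and
$\sigma_n$ be the marginals of $\ggamma_n:=z_n^{-1}\chi_n^2(x)\ggamma$. Then
$f_n=z_n^{-1}\chi_n^2f$ is regular with bounded support. Let $\psi$ be as in \eqref{eq:pot},
and define $\varphi_n\ge\varphi$ by restricting the infimum there to $\supp\sigma_n$. Since
$\varphi(x)+\psi(y)=\frac12\sfd^2(x,y)$ holds $\ggamma_n$-a.e., we have $\varphi_n=\varphi$
$\mu_n$-a.e., and $\varphi_n$ is a Kantorovich potential relative to $(\mu_n,\sigma_n)$. By
locality $G(\varphi_n,f_n)=G(\varphi,f_n)$ (both vanish on $\{f_n=0\}$), so the first case gives
\[
-\frac1{z_n}\int_XG(\varphi,\chi_n^2f)\,\d\mm
\le\entv(\sigma_n)-\entv(\mu_n)-\frac K2W_2^2(\mu_n,\sigma_n).
\]
As $z_n\mu_n\le\mu$ and $z_n\sigma_n\le\sigma$, Remark~\ref{rem:trunc} shows that the right hand
side converges to that of \eqref{eq:entropy}. The integrand on the left equals $G(\varphi,f)$
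on $\{V\le n\}$ and is bounded in absolute value by $|D\varphi|(\wg f+2f)$, which is integrable
by \eqref{eq:tail}. So the left hand sides converge as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Additivity in (i) means that
$\heatw_t((1-\lambda)\mu+\lambda\nu)=(1-\lambda)\heatw_t\mu+\lambda\heatw_t\nu$ for
$\lambda\in(0,1)$ and $\mu,\nu\in D(\entv)$. We shall see that under (iii) $\heatw_t$ extends to
an additive semigroup on all of $\PP$, so (i) may equally be read on $\PP$.

\medskip\noindent
{\bf From (ii) to (iii).} The length property and \eqref{eq:growth} were recalled in
Section~\ref{sec:prel}. Let $(\mu_t)$ be as in \eqref{eq:avg}. By Proposition~\ref{prop:der} and
Theorem~\ref{thm:entropy}, \eqref{eq:EVI} holds for a.e.\ $t$ whenever $\sigma\in D(\entv)$ has
bounded support. Equivalently, for $0<s<t$,
\[
\frac12W_2^2(\mu_t,\sigma)-\frac12W_2^2(\mu_s,\sigma)
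+\int_s^t\Bigl(\frac K2W_2^2(\mu_r,\sigma)+\entv(\mu_r)\Bigr)\,\d r\le(t-s)\entv(\sigma).
\]
By Remark~\ref{rem:trunc} with $a_n=\chi_n$, this extends to all $\sigma\in D(\entv)$. Thus
$(\mu_t)$ is an $EVI_K$ gradient flow. Its starting point converges to $u\mm$ in $\PP$ as
$\tau\downarrow0$, and measures with bounded density are dense in $\PP$ because $\supp\mm=X$.
Proposition~\ref{prop:evi}(b) gives (iii).

\medskip\noindent
{\bf From (iii) to (i).} Let $\sfS_t\mu$ denote the $EVI_K$ gradient flow starting from $\mu$.

We first prove $CD(K,\infty)$, by letting approximate midpoints flow as in \cite{DS,AGSb}. Let
$\mu_0,\mu_1\in D(\entv)$, $W:=W_2(\mu_0,\mu_1)$ and
\[
\kappa(\eta):=\frac12W_2^2(\eta,\mu_0)+\frac12W_2^2(\eta,\mu_1)-\frac{W^2}4,\qquad
M:=\frac{\entv(\mu_0)+\entv(\mu_1)}2-\frac K8W^2 .
\]
The function $\kappa$ is nonnegative and vanishes exactly at midpoints of $\mu_0,\mu_1$. Since
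$X$ is a length space, so is $\PP$ \cite[Remark~2.14]{AG}. Hence, given $t_n\downarrow0$, there
are $\eta_n$ with $\kappa(\eta_n)\le t_n^2$. Let $\nu_n:=\sfS_{t_n}\eta_n$. Averaging
\eqref{eq:EVIint} over $\sigma=\mu_0,\mu_1$ and using $\rme^{Kt}-1=K{\rm I}_K(t)$, we get
\[
\entv(\nu_n)+\frac{\rme^{Kt_n}}{2{\rm I}_K(t_n)}\,\kappa(\nu_n)
\le M+\frac{t_n^2}{2{\rm I}_K(t_n)}=M+o(1).
\]
By \eqref{eq:change} we have $\entv\ge-C(1+\kappa)$. It follows that $\kappa(\nu_n)\to0$ and
that $\Ent_{\tilde\mm}(\nu_n)$ is bounded. Along a subsequence, $\nu_n$ converges weakly to some
$\nu$, and optimal plans from $\nu_n$ to $\mu_0$ converge weakly to a plan from $\nu$ to
$\mu_0$. By lower semicontinuity $\nu$ is a midpoint and the costs $\int\sfd^2$ of these plans
tend to $W^2/4$, while the limit plan has cost at least $W^2/4$. Lower semicontinuity of the
integral of $2\sfd^2(x,y)+2V^2(y)-V^2(x)\ge0$ then gives
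$\limsup_n\int V^2\,\d\nu_n\le\int V^2\,\d\nu$. Thus $\nu_n\to\nu$ in $\PP$, and
$\entv(\nu)\le M$.

Iterating the choice of such midpoints defines $\mu_s$ for dyadic $s$, with
$W_2(\mu_s,\mu_{s'})=|s-s'|W$. At each new point, $\entv(\mu_s)-\frac K2s^2W^2$ is at most the
average of its values at the two neighbouring points. By induction \eqref{eq:CD} holds for
dyadic $s$. Completeness and lower semicontinuity extend the geodesic and \eqref{eq:CD} to
$[0,1]$.

Next we prove that $\sfS_t$ is additive, following \cite[Theorem~5.1]{AGSb}. Let
$(\mu^1_t),(\mu^2_t)$ be $EVI_K$ gradient flows, let $\lambda_1,\lambda_2>0$ have sum $1$, and
set $\mu_t:=\sum_i\lambda_i\mu^i_t$. This is a continuous curve in $D(\entv)$. Fix $t>0$,
$\sigma\in D(\entv)$ and an optimal plan $\ggamma$ from $\mu_t$ to $\sigma$. Write
$\mu_t^i=a_i\mu_t$, and let $\sigma^i=b_i\sigma$ be the second marginal of $a_i(x)\ggamma$.
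Then $a_i,b_i\le1/\lambda_i$ and $\sum_i\lambda_i\sigma^i=\sigma$. By convexity,
\begin{equation}\label{eq:add1}
W_2^2(\mu_r,\sigma)\le\sum_i\lambda_iW_2^2(\mu^i_r,\sigma^i)\qquad\forall r>0,
\end{equation}
and the plans $a_i(x)\ggamma$ show that equality holds at $r=t$. Under $\ggamma$, $b_i(y)$ is
the conditional expectation of $a_i(x)$ given $y$. So Jensen's inequality gives
\begin{equation}\label{eq:add2}
\begin{split}
\sum_i\lambda_i\entv(\sigma^i)-\entv(\sigma)&=\sum_i\lambda_i\int_Xb_i\log b_i\,\d\sigma\\
&\le\sum_i\lambda_i\int_Xa_i\log a_i\,\d\mu_t=\sum_i\lambda_i\entv(\mu^i_t)-\entv(\mu_t).
\end{split}
\end{equation}
Write \eqref{eq:EVI} for $(\mu^i_r)$ and $\sigma^i$ at $r=t$, with upper right derivatives, and
sum with weights $\lambda_i$. By \eqref{eq:add1} and \eqref{eq:add2} we obtain the same
inequality for $(\mu_r)$ and $\sigma$. By Proposition~\ref{prop:evi}(a),(b), $(\mu_t)$ is the
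$EVI_K$ gradient flow starting from $\sum_i\lambda_i\mu^i_0$. Finally, $\sfS_t=\heatw_t$ on
$D(\entv)$ by Proposition~\ref{prop:evi}(c) and the uniqueness in Theorem~\ref{thm:heat}.

\medskip\noindent
{\bf From (i) to (ii).} Since $\Ch$ is $2$-homogeneous, $\heatl_t$ is positively homogeneous.
By (i) and Theorem~\ref{thm:heat} it is additive on nonnegative bounded functions with bounded
support, and hence, by continuity, on all nonnegative functions of $L^2(X,\mm)$. Therefore
\[
q_t(u,v):=\frac1{4t}\int_X\bigl(uv-\heatl_tu\,\heatl_tv\bigr)\,\d\mm
\]
is additive and positively homogeneous in each variable on the cone
$\mathcal C:=\{u\in W^{1,2}:u\ge0\}$. By $2$-homogeneity, every element $\xi$ of the
subdifferential of $\Ch$ at $v$ satisfies $\int\xi v\,\d\mm=2\Ch(v)$. So
$\frac\d{\d t}\|\heatl_tu\|_2^2=-4\Ch(\heatl_tu)$ for a.e.\ $t$, and for $u\in\mathcal C$
\[
q_t(u,u)=\frac1t\int_0^t\Ch(\heatl_ru)\,\d r\to\Ch(u)\qquad\text{as }t\downarrow0 .
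\]
By polarization, $q_t(u,v)\to q(u,v):=\frac12\bigl(\Ch(u+v)-\Ch(u)-\Ch(v)\bigr)$ on
$\mathcal C\times\mathcal C$. Thus $q$ is additive and positively homogeneous in each variable,
and it extends to a symmetric bilinear form on $W^{1,2}=\mathcal C-\mathcal C$. For
$u\in W^{1,2}$, locality gives $\Ch(u)=\Ch(|u|)=\Ch(u^+)+\Ch(u^-)$. Hence $q(u^+,u^-)=0$ and
\[
q(u,u)=\Ch(u^+)+\Ch(u^-)=\Ch(u).
\]
So $\Ch$ is a quadratic form, and the proof is complete.\hfill$\Box$

\end{document}
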